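\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Co{{\mathbb C}}
\def\Di{{\mathbb D}}
\def\B{{\mathbf B}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\title{The Carath\'eodory Distance on Coverings\\ of Compact Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a regular covering of a compact complex manifold, and suppose that
bounded holomorphic functions separate the points of $X$. We prove that the
Carath\'eodory distance of $X$ can be complete and have noncompact closed
balls, and that it can fail to define the topology of $X$. Both phenomena
occur in dimension one. In particular, Carath\'eodory completeness does not
imply finite compactness for Riemann surfaces, although it does for plane
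domains. For each of our coverings we identify $H^{\infty}(X)$ isometrically
with the algebra of bounded holomorphic functions on the unit ball of $c_{0}$.
\end{abstract}

\section{Introduction and Statement of the Results.}

{\bf 1.1. Two Problems on the Carath\'eodory Distance.}
Let $X$ be a connected complex space and $H^{\infty}(X)$ the algebra of
bounded holomorphic functions on $X$, with the supremum norm $\|\cdot\|$. Let
$\rho(u,v)=\tanh^{-1}|(u-v)/(1-\overline{u}v)|$ be the Poincar\'e distance in
the unit disk $\Di$. The {\em Carath\'eodory pseudodistance} of $X$ is
$$
c_{X}(x,y):=\sup\{\rho(f(x),f(y))\ :\ f:X\longrightarrow\Di\ \ {\rm holomorphic}\}.
$$
Consider the following properties, the last three of which are understood to
include the first.
\begin{description}
\item[{\rm (H)}] $c_{X}$ is a distance ($X$ is {\em Carath\'eodory hyperbolic});
\item[{\rm (T)}] $c_{X}$ defines the usual topology of $X$;
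\item[{\rm (C)}] every $c_{X}$-Cauchy sequence converges in the usual topology
($X$ is {\em Carath\'eodory complete});
\item[{\rm (F)}] all closed $c_{X}$-balls are compact in the usual topology
($X$ is {\em finitely compact}).
\end{description}
Since $c_{X}$ is continuous,
(F)$\Rightarrow$(C)$\Rightarrow$(T)$\Rightarrow$(H). Two old problems ask for
which $X$ the first arrow and the last arrow can be reversed (see [K] and [JP]
for the background).

For plane domains (C) implies (F), by a theorem of Selby [Se] and Sibony [Si].
Jarnicki, Pflug and Vigu\'e [JPV2] found a singular analytic space with (C) but
without (F). To our knowledge, it has remained open whether the Selby--Sibony
theorem holds for Riemann surfaces. As to the last arrow, Vigu\'e [V] found an
analytic space with (H) but without (T), and there are such domains in
$\Co^{n}$, $n\geq 3$ [JPV1]. See also Hayashi [H] for a related example among
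Riemann surfaces, and [D] for recent sufficient conditions for (T).

We consider both problems in the much more rigid class of regular coverings of
compact manifolds. (Coverings are unbranched unless stated otherwise.)
Carath\'eodory hyperbolic coverings were studied by Lin and Zaidenberg [LZ].
In this class (T) implies (C): the deck group acts cocompactly by isometries
of $c_{X}$, so under (T) all closed balls of some fixed radius are compact.
The following theorem of Brudnyi [B], based on the work of L\'arusson [L],
determines $c_{X}$ for many coverings.

\begin{Th}\label{br}
Let $Y$ be a regular covering of a projective manifold of dimension at least
two. Let $X\subset Y$ be the preimage of a curve cut out by generic
hypersurfaces of sufficiently large degree. Then every $f\in H^{\infty}(X)$
has a unique extension in $H^{\infty}(Y)$, and the extension has the same norm.
\end{Th}

If $Y$ is a ball or a polydisk, the surfaces $X$ obtained in this way are
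finitely compact.

\medskip
\noindent{\bf 1.2. Statement of the Main Results.}
We show that neither arrow can be reversed, even for coverings of compact
Riemann surfaces.

\begin{Th}\label{main}
There are regular coverings $X_{1}$ and $X_{2}$ of compact Riemann surfaces of
genus $4$ and $6$, respectively, such that
\begin{description}
\item[{\rm (1)}] $X_{1}$ is Carath\'eodory complete but not finitely compact;
\item[{\rm (2)}] $X_{2}$ is Carath\'eodory hyperbolic, but no
$c_{X_{2}}$-ball of positive radius is relatively compact. Thus $c_{X_{2}}$
does not define the topology at any point. Moreover, the metric space
$(X_{2},c_{X_{2}})$ is not complete.
\end{description}
Both surfaces are $H^{\infty}$-convex, and on both of them the infinitesimal
Carath\'eodory metric is equivalent to the Poincar\'e metric.
\end{Th}

Here $X$ is {\em $H^{\infty}$-convex} if for every compact $K\subset X$ the hull
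$$
\widehat{K}:=\{x\in X\ :\ |f(x)|\leq\max_{K}|f|\ \ {\rm for\ all}\ f\in H^{\infty}(X)\}
$$
is compact.

The surfaces are given explicitly in Section 2.1. We compute their
Carath\'eodory distances by means of an extension theorem with an
infinite-dimensional ambient space. Let $\Lambda:=\Z+i\Z$, let $\B$ be the open
unit ball of $c_{0}(\Lambda)$, and let $H^{\infty}(\B)$ be the algebra of
bounded Fr\'echet holomorphic functions on $\B$.

\begin{Th}\label{ext}
For $m=1,2$ there is an injective holomorphic immersion
$\Phi=(z_{h})_{h\in\Lambda}:X_{m}\longrightarrow\B$ such that
$g\mapsto g\circ\Phi$ is an isometry of $H^{\infty}(\B)$ onto
$H^{\infty}(X_{m})$.
\end{Th}

The proof does not use Theorem \ref{br}, but it takes one device from [B]: an
extension which is unique in a suitable growth class commutes with the group,
so that an estimate on a fundamental compact holds everywhere. We also use a
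maximum principle of Lin (Lemma \ref{lin}).

\medskip
\noindent{\bf 1.3. Corollaries and Remarks.}

\begin{Cor}\label{cor1}
In every dimension $n\geq 1$ there is a regular covering of a projective
manifold with {\rm (C)} but without {\rm (F)}, and one with {\rm (H)} but
without {\rm (T)}.
\end{Cor}
Take $X_{m}\times\Di^{n-1}$. The Carath\'eodory distance of a product lies
between the maximum and the sum of the distances of the
factors.\ \ \ \ \ $\Box$

\medskip
Bounded holomorphic functions separate the points and tangent vectors of
$X_{1}$ and $X_{2}$. Nevertheless, finitely many of them never give an
embedding.

\begin{Cor}\label{cor2}
No bounded holomorphic map $X_{m}\longrightarrow\Co^{N}$ is a homeomorphism
onto its image. In particular, $X_{m}$ is not biholomorphic to a locally
closed submanifold of a bounded domain in any $\Co^{N}$.
\end{Cor}
This is proved at the end of Section 3.

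\begin{Rem}
{\rm (1) The algebra $H^{\infty}(\B)$ is isometrically isomorphic to the
algebra of Dirichlet series which define bounded holomorphic functions in the
right half-plane [HLS]. By Theorem \ref{ext}, the latter is the full algebra
$H^{\infty}$ of a regular covering of a curve of genus $4$.\\
(2) Our coverings are not simply connected, and they are not bounded domains.
We do not decide whether a Carath\'eodory hyperbolic {\em universal} covering
of a compact manifold, or a bounded domain with a compact quotient, must be
finitely compact.}
\end{Rem}

\section{Proof of Theorem \ref{ext}.}

{\bf 2.1. The Coverings.} Fix $m\in\{1,2\}$ and put
$$
P(t):=t^{6}-4^{-6}\ \ \ {\rm if}\ m=1,\qquad
P(t):=t^{5}-4^{-10}\ \ \ {\rm if}\ m=2 .
$$
The roots of $P$ have modulus $4^{-m}$. The polynomial $P(\xi^{m})$ has $4m+2$
simple roots, all of modulus $1/4$. Denote the set of these roots by $A$.

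Let $\Sigma$ be the compact Riemann surface of genus two defined by
$v^{2}=P(t)$. Choose a universal covering $p:\Di\longrightarrow\Sigma$ with
$t(p(0))=\infty$, and set $\lambda:=t\circ p$. Let $\Gamma$ be the group of
all lifts to $\Di$ of the identity and of the involution $(t,v)\mapsto(t,-v)$.
Let $\chi:\Gamma\longrightarrow\{\pm1\}$ be the character whose kernel is the
deck group of $p$. Then $\Gamma$ is a cocompact Fuchsian group and
$\lambda:\Di\longrightarrow\widehat{\Co}$ is its quotient map. The finite
critical values of $\lambda$ are the roots of $P$, and the poles of $\lambda$
have order $m$. Every nontrivial stabilizer in $\Gamma$ is generated by an
involution on which $\chi=-1$.

On the component of $\{|\lambda|>4^{-m}\}$ containing $0$, the map $\lambda$ is
a covering of degree $m$ of a disk, branched at most at $0$. Inverting
$\lambda^{1/m}$ there, we get an injective holomorphic map
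\begin{equation}\label{s}
s:\{|\xi|>1/4\}\cup\{\infty\}\longrightarrow\Di,\qquad
\lambda(s(\xi))=\xi^{m},\quad s(\infty)=0 .
\end{equation}

The curve
$$
R:=\{(\xi,w)\in\Co\times\Di\ :\ |\xi|<3/4,\ \ \lambda(w)=\xi^{m}\}
$$
is smooth, because $\xi\neq0$ at its points with $\lambda'(w)=0$. It is also
connected. Indeed, the set $\{|\lambda|<(3/4)^{m}\}$ is the complement in $\Di$
of a locally finite family of disjoint closed Jordan disks, and so is
connected. For $m=1$ this set is isomorphic to $R$. For $m=2$ the curve $R$ is
a double covering of it, branched at the zeros of $\lambda$.

For a cofinite set $J\subset\Lambda$, let $X(J)$ be the set of points
$(\zeta,z)\in\Co\times\Di^{J}$ such that
\begin{equation}\label{def}
\begin{array}{ll}
\lambda(z_{h})=(\zeta-h)^{m}&{\rm for\ all}\ h\in J,\\[1mm]
z_{h}=s(\zeta-h)&{\rm for\ all\ but\ finitely\ many}\ h\in J .
\end{array}
\end{equation}
The group $W(J):=\bigoplus_{h\in J}\Gamma$ acts on $X(J)$ coordinatewise, and
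its orbits are the fibres of $\zeta$.

The disks $\Delta_{k}:=\{|\zeta-k|<3/4\}$, $k\in\Lambda$, cover $\Co$. If
$\zeta\in\Delta_{k}$ and $h\in J\setminus\{k\}$, then $|\zeta-h|>1/4$. Hence
$z_{h}=\gamma_{h}(s(\zeta-h))$ for a unique $\gamma_{h}\in\Gamma$, and almost
all $\gamma_{h}$ are trivial. Fixing these elements, we obtain a subset of
$X(J)$ which we call a {\em piece} over $\Delta_{k}$. If $k\in J$, the map
$(\zeta-k,z_{k})$ identifies a piece with $R$. If $k\notin J$, the map $\zeta$
identifies it with $\Delta_{k}$. Over the intersection of two different disks
all coordinates have the form $\gamma_{h}(s(\zeta-h))$, so these
identifications are compatible. They make $X(J)$ a Riemann surface in which the
pieces are open, and $\zeta:X(J)\longrightarrow\Co$ is a regular branched
covering with group $W(J)$ and branch values $J+A$.

The surface $X(J)$ is connected. In fact, each component maps onto $\Co$, and
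so contains a piece over every $\Delta_{k}$. For $k\in J$ this piece is
invariant under the $k$-th summand of $W(J)$. Thus the component is invariant
under $W(J)$ and equals $X(J)$.

We now set $X=X_{m}:=X(\Lambda)$. The lattice $\Lambda$ acts on $X$ by
\begin{equation}\label{shift}
l\cdot(\zeta,(z_{h})):=(\zeta+l,(z_{h-l})) .
\end{equation}
Hence the wreath product $W(\Lambda)\rtimes\Lambda$ acts properly
discontinuously on $X$ with quotient $\Co/\Lambda$. The sets $h+A$ are pairwise
disjoint, so a nontrivial stabilizer is generated by an involution in a single
summand of $W(\Lambda)$. Therefore the subgroup $G$ of index two defined by
$\prod_{h}\chi(\gamma_{h})=1$ acts freely. The quotient $X/G$ is a double
covering of the torus $\Co/\Lambda$ with $4m+2$ branch points. Thus $X$ is a
regular covering of a compact Riemann surface of genus $2m+2$.

Put $\Phi(\zeta,z):=z$. Since $s(\zeta-h)\to0$ as $h\to\infty$, locally
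uniformly in $\zeta$, this is a holomorphic map $X\longrightarrow\B$. Near any
given point, $\zeta=h+s^{-1}(z_{h})$ for all but finitely many $h$. It follows
that $\Phi$ is an injective immersion.

\medskip
\noindent{\bf 2.2. Extension in One Variable.}
The following lemma is due to Lin [Li]; see also [LZ, Prop.\,1.16].

\begin{Lm}\label{lin}
Let $\pi:V\longrightarrow N$ be a regular branched covering of Riemann
surfaces, where $N=\Co$ or $N=\widehat{\Co}$. For $u\in H^{\infty}(V)$ the
supremum of $|u|$ over any fibre of $\pi$ equals $\|u\|$.
\end{Lm}
{\bf Proof.} The functions $u\circ g$, where $g$ runs over the deck group, are
equicontinuous. So $\sup_{g}|u\circ g|$ is continuous and subharmonic. It
descends to a bounded continuous function on $N$ which is subharmonic off the
branch values, and hence everywhere. Such a function is
constant.\ \ \ \ \ $\Box$

\medskip
Fix a cofinite set $J$ and $k\in J$. Put $Y:=X(J\setminus\{k\})$, and let
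$\xi:=\zeta-k$, regarded as a function on $Y$. Then $X(J)$ is the smooth curve
$$
Z:=\{(w,y)\in\Di\times Y\ :\ \lambda(w)=\xi(y)^{m}\} .
$$
Recall that $\{|\xi|<3/4\}\subset Y$ is a disjoint union of disks, on each of
which $\xi$ is a coordinate.

\begin{Lm}\label{uniq}
Let $D$ be a holomorphic function on $\Di\times Y$ which vanishes on $Z$.
Suppose that for each $w\in\Di$ the function $D(w,\cdot)/(1+|\xi|)^{m-1}$ is
bounded on $Y$. Then $D\equiv0$.
\end{Lm}
{\bf Proof.} Take $w$ with $0<|\lambda(w)|<4^{-m}$. The zeros of
$\xi^{m}-\lambda(w)$ on $Y$ lie in $\{|\xi|<1/4\}$ and are simple. Hence
$$
u:=\frac{D(w,\cdot)}{\xi^{m}-\lambda(w)}
$$
is holomorphic on $Y$. On $\{|\xi|\geq1/2\}$ we have $|u|\leq C/|\xi|$. By the
maximum principle on the disks mentioned above, $u$ is bounded on all of $Y$.
Its supremum over a fibre of $\xi$ tends to zero as $\xi\to\infty$, so
$u\equiv0$ by Lemma \ref{lin}. Thus $D$ vanishes on a nonempty open subset of
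the connected manifold $\Di\times Y$.\ \ \ \ \ $\Box$

\begin{Prop}\label{one}
There is a linear operator
$E:H^{\infty}(Z)\longrightarrow H^{\infty}(\Di\times Y)$ with $(Ef)|_{Z}=f$ and
$\|Ef\|=\|f\|$.
\end{Prop}
{\bf Proof.} Define $\theta$ by $p^{*}(dt/v)=\theta(w)\,dw$. The forms $dt/v$
and $t\,dt/v$ are holomorphic on $\Sigma$ and have no common zero. So $\theta$
and $\lambda\theta$ are holomorphic functions on $\Di$ with no common zero. For
$t\in\Co$ the holomorphic function
$$
\theta_{t}:=(\lambda-t)\theta
$$
vanishes exactly on the orbit $\lambda^{-1}(t)$. Its derivative at a point $a$
of this orbit is $q(a)$, where $q:=\lambda'\theta$. From
$\lambda'=(v\circ p)\theta$ and $(\theta\circ\gamma)\gamma'=\chi(\gamma)\theta$
we get
\begin{equation}\label{q}
|q|=|\theta|^{2}\,|P(\lambda)|^{1/2},\qquad
|q\circ\gamma|\,|\gamma'|^{2}=|q|\quad(\gamma\in\Gamma).
\end{equation}

For $f\in H^{\infty}(Z)$, $w\in\Di$ and $y\in Y$ with $\xi(y)\notin A$ we
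define $Ef$ by the Lagrange interpolation series
\begin{equation}\label{E}
(Ef)(w,y):=\sum_{a\in\lambda^{-1}(t)}\frac{f(a,y)}{q(a)}\cdot
\frac{\theta_{t}(w)}{w-a},\qquad t:=\xi(y)^{m}.
\end{equation}
Let us estimate it. Below $K\subset\Di$ is a compact set, and $C_{K}$ denotes
constants independent of $f$, $t$ and $y$. First,
\begin{equation}\label{e1}
\left|\frac{\theta_{t}(w)}{w-a}\right|\leq C_{K}(1+|t|)\qquad
(w\in K,\ a\in\lambda^{-1}(t)).
\end{equation}
To see this, let $K\subset\{|w|\leq r\}$ and $r<r'<1$. If $|a|\leq r'$, we use
$\theta_{t}(a)=0$ and bound $\theta_{t}'$ on $\{|w|\leq r'\}$. Otherwise
$|w-a|\geq r'-r$.

Next, fix a compact $K_{0}\subset\Di$ with $\Gamma K_{0}=\Di$. On $K_{0}$ the
function $|\theta|+|\lambda\theta|$ has a positive lower bound. The classical
Poincar\'e series $\sum_{\gamma\in\Gamma}|\gamma'|^{2}$ converges locally
uniformly in $\Di$. Choosing $a_{0}\in K_{0}\cap\lambda^{-1}(t)$, we obtain
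from (\ref{q}), for $P(t)\neq0$,
\begin{equation}\label{e2}
\sum_{a\in\lambda^{-1}(t)}\frac{1}{|q(a)|}=
\frac{1}{|q(a_{0})|}\sum_{\gamma\in\Gamma}|\gamma'(a_{0})|^{2}\leq
C\,\frac{(1+|t|)^{2}}{|P(t)|^{1/2}}\ .
\end{equation}
Near a point $y$ with $\xi(y)\notin A$, the points of $\lambda^{-1}(t)$ are
$\gamma(a(y))$, $\gamma\in\Gamma$, with $a(y)$ holomorphic. So the terms of
(\ref{E}) are holomorphic in $(w,y)$, and the series converges locally
uniformly. By (\ref{e1}) and (\ref{e2}),
\begin{equation}\label{e3}
|(Ef)(w,y)|\leq C_{K}\|f\|\,\frac{(1+|\xi|^{m})^{3}}{|P(\xi^{m})|^{1/2}}
\qquad(w\in K,\ \ \xi=\xi(y)\notin A).
\end{equation}

Near $\alpha\in A$ the right-hand side is $O(|\xi-\alpha|^{-1/2})$. Since $\xi$
is a coordinate on $Y$ there, these singularities are removable. Thus $Ef$ is
holomorphic on $\Di\times Y$. For $|\xi|\geq1/2$ the fraction in (\ref{e3}) is
at most $C|\xi|^{3m-(2m+1)}=C|\xi|^{m-1}$. Applying the maximum principle on
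the disks which form $\{|\xi|\leq1/2\}$, we get
\begin{equation}\label{e4}
|(Ef)(w,y)|\leq C_{K}\|f\|\,(1+|\xi(y)|)^{m-1}\qquad(w\in K,\ y\in Y).
\end{equation}
If $w\in\lambda^{-1}(t)$, only the term $a=w$ survives in (\ref{E}), and it
equals $f(w,y)$. By continuity, $Ef=f$ on all of $Z$.

For $\gamma\in\Gamma$ put $f^{\gamma}(w,y):=f(\gamma(w),y)$. The function
$$
(Ef)(\gamma(w),y)-(Ef^{\gamma})(w,y)
$$
vanishes on $Z$. By (\ref{e4}) and Lemma \ref{uniq} it vanishes identically.
We now apply (\ref{e4}) with $K=K_{0}$ to all the functions $f^{\gamma}$. Since
$\|f^{\gamma}\|=\|f\|$ and $\Gamma K_{0}=\Di$, it follows that
$(Ef)(\cdot,y)$ is bounded on $\Di$ for every fixed $y$. Finally,
Lemma \ref{lin} for $\lambda:\Di\longrightarrow\widehat{\Co}$ gives
$$
\sup_{w\in\Di}|(Ef)(w,y)|=\sup_{\lambda(w)=\xi(y)^{m}}|f(w,y)|\leq\|f\| .
$$
This proves the proposition.\ \ \ \ \ $\Box$

\medskip
\noindent{\bf 2.3. Extension in All Variables.}
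Enumerate $\Lambda=\{h_{1},h_{2},\dots\}$ and put
$Y_{n}:=X(\{h_{j}:j>n\})$. Then $Y_{0}=X$ and
$Y_{n-1}\subset\Di\times Y_{n}$, so that $X\subset\Di^{n}\times Y_{n}$. Let
$E_{n}:H^{\infty}(Y_{n-1})\longrightarrow H^{\infty}(\Di\times Y_{n})$ be the
operator of Proposition \ref{one}.

Given $f\in H^{\infty}(X)$, define $F_{0}:=f$ and
$$
F_{n}(w',w_{n},y):=\bigl(E_{n}[F_{n-1}(w',\cdot)]\bigr)(w_{n},y),\qquad
w'\in\Di^{n-1},\ w_{n}\in\Di,\ y\in Y_{n}.
$$
If $F_{n-1}$ is bounded and holomorphic, then by the Cauchy estimates
$w'\mapsto F_{n-1}(w',\cdot)$ is holomorphic with values in
$H^{\infty}(Y_{n-1})$. As $E_{n}$ is linear of norm one, induction gives
$$
F_{n}\in H^{\infty}(\Di^{n}\times Y_{n}),\qquad\|F_{n}\|\leq\|f\|,\qquad
F_{n}|_{X}=f .
$$

The numbers $r_{n}:=\min_{j>n}|h_{j}|-1$ tend to infinity. For large $n$ the
formula
$$
\sigma_{n}(\zeta):=\bigl(\zeta,(s(\zeta-h_{j}))_{j>n}\bigr)
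$$
defines a holomorphic map $\{|\zeta|<r_{n}\}\longrightarrow Y_{n}$. Set
$$
g_{n}(z):=F_{n}(z_{h_{1}},\dots,z_{h_{n}},\sigma_{n}(0)),\qquad z\in\B .
$$
Let $x=(\zeta,z)\in X$. By (\ref{def}), for all large $n$ the point $x$ equals
$(z_{h_{1}},\dots,z_{h_{n}},\sigma_{n}(\zeta))$ in $\Di^{n}\times Y_{n}$. The
Schwarz lemma in the disk of radius $r_{n}$ therefore yields
\begin{equation}\label{e5}
|f(x)-g_{n}(\Phi(x))|\leq\frac{2\|f\|\,|\zeta|}{r_{n}}\longrightarrow0 .
\end{equation}
The functions $g_{n}$ are bounded by $\|f\|$, and so they are locally
equi-Lipschitz on the separable space $\B$. A subsequence converges pointwise
to a continuous function $g$ which is holomorphic on complex lines. Thus
$g\in H^{\infty}(\B)$, and $g\circ\Phi=f$ by (\ref{e5}).

It remains to show that $\|g\|\leq\|g\circ\Phi\|$ for every
$g\in H^{\infty}(\B)$. Fix $z\in\Phi(X)$. The orbit $W(\Lambda)z$ lies in
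$\Phi(X)$. Apply Lemma \ref{lin} for $\lambda$ to one variable at a time. It
shows that $|g|\leq\|g\circ\Phi\|$ at all points of $\B$ which differ from $z$
in finitely many coordinates. These points are dense in $\B$, and
Theorem \ref{ext} follows.\ \ \ \ \ $\Box$

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor2}.}

{\bf 3.1. Properties Common to Both Surfaces.}
For $z\in\B$ the map
\begin{equation}\label{mob}
T_{z}(u):=\left(\frac{u_{h}+z_{h}}{1+\overline{z}_{h}u_{h}}\right)_{h\in\Lambda}
\end{equation}
is an automorphism of $\B$ taking $0$ to $z$. Together with the Schwarz lemma,
this shows that $c_{\B}(z,z')=\sup_{h}\rho(z_{h},z'_{h})$. So by
Theorem \ref{ext}, for $X=X_{1}$ and $X=X_{2}$,
\begin{equation}\label{c}
c_{X}(x,x')=\sup_{h\in\Lambda}\rho(z_{h}(x),z_{h}(x')) .
\end{equation}
Since $\Phi$ is injective, $X$ is Carath\'eodory hyperbolic. In the same way,
the infinitesimal Carath\'eodory metric of $X$ is
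$\sup_{h}|dz_{h}|/(1-|z_{h}|^{2})$. It is continuous and $G$-invariant, and it
is positive because $\Phi$ is an immersion. As $X/G$ is compact, it is
equivalent to the Poincar\'e metric.

\begin{Lm}\label{comp}
A set $Q\subset X$ is relatively compact if and only if
\begin{description}
\item[{\rm (a)}] $\zeta$ is bounded on $Q$;
\item[{\rm (b)}] $\sup_{Q}|z_{h}|<1$ for each $h\in\Lambda$;
\item[{\rm (c)}] there is a finite set $S\subset\Lambda$ such that
$z_{h}=s(\zeta-h)$ on $Q$ for all $h\notin S$.
\end{description}
\end{Lm}
{\bf Proof.} A compact set is covered by finitely many pieces, so the
conditions are necessary. Conversely, take a sequence in $Q$. By (a) we may
assume that its $\zeta$-coordinates converge to a point of some $\Delta_{k}$.
Write $z_{h}=\gamma_{h}(s(\zeta-h))$ for $h\neq k$. By (c), $\gamma_{h}$ is
trivial for $h\notin S$. By (b) and the discreteness of $\Gamma$, each of the
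remaining $\gamma_{h}$ takes finitely many values along the sequence. So a
subsequence lies in one piece. By (b) for $h=k$, a further subsequence
converges in this piece.\ \ \ \ \ $\Box$

\medskip
Let us prove that $X$ is $H^{\infty}$-convex. Let $K\subset X$ be compact.
Choose $r>0$ with $|\zeta|\leq r$ on $K$, and choose $S$ as in (c), so large
that $|h|>r+1$ for $h\notin S$. For $h,h'\notin S$ the set
$$
\{(s(\eta-h),s(\eta-h'))\ :\ |\eta|\leq r\}\subset\Co^{2}
$$
is the graph, over a closed Jordan disk, of a function holomorphic near that
disk. By Runge's theorem it is polynomially convex. It contains
$(z_{h},z_{h'})(K)$, and hence it contains $(z_{h},z_{h'})(\widehat{K})$.

Now let $(\zeta,z)\in\widehat{K}$. Since $s$ is injective, there is a single
$\eta$ with $|\eta|\leq r$ such that $z_{h}=s(\eta-h)$ for all $h\notin S$.
By (\ref{def}), $\eta=\zeta$. So $\widehat{K}$ satisfies (a) and (c). It
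satisfies (b) because $|z_{h}|\leq\max_{K}|z_{h}|<1$ on $\widehat{K}$. Being
closed, $\widehat{K}$ is compact.

\medskip
\noindent{\bf 3.2. The Surface $X_{1}$.}
Let $m=1$, and let $x_{n}=(\zeta_{n},z^{(n)})$ be a $c_{X}$-Cauchy sequence.
By (\ref{c}) and the inequality $|u-v|\leq2\rho(u,v)$, the sequence $z^{(n)}$
converges in $c_{0}(\Lambda)$. It is bounded for $c_{\B}$, so its norms are
bounded by a constant less than one. This gives (b).

Choose $\delta>0$ such that
$\{|w|<\delta\}\subset s(\{|\eta|>1\}\cup\{\infty\})$. Since $z^{(n)}$
converges in $c_{0}(\Lambda)$, there is a finite set $S$ with
$|z^{(n)}_{h}|<\delta$ for all $n$ and all $h\notin S$. For such $h$ we can
write $z^{(n)}_{h}=s(\eta)$ with $|\eta|>1$. As $m=1$, formulas (\ref{s}) and
(\ref{def}) give $\eta=\lambda(z^{(n)}_{h})=\zeta_{n}-h$. Thus
$$
z^{(n)}_{h}=s(\zeta_{n}-h)\quad{\rm and}\quad|\zeta_{n}-h|>1\qquad(h\notin S).
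$$
The first relation is (c). The second shows that a lattice point nearest to
$\zeta_{n}$ belongs to $S$, which gives (a). By Lemma \ref{comp} the sequence
$(x_{n})$ is relatively compact. Any two of its cluster points are at
$c_{X}$-distance zero, so it converges. Hence $X_{1}$ is Carath\'eodory
complete.

On the other hand, the action (\ref{shift}) only permutes the coordinates
$z_{h}$. So for any $x\in X$
$$
c_{X}(x,l\cdot x)\leq2\,c_{\B}(0,\Phi(x))\qquad{\rm for\ all}\ l\in\Lambda,
$$
whereas $\zeta(l\cdot x)=\zeta(x)+l$ is unbounded. Therefore $X_{1}$ is not
finitely compact.

\medskip
\noindent{\bf 3.3. The Surface $X_{2}$.}
Let $m=2$. Now $0$ is a double pole of $\lambda$, so $\Gamma$ contains the
involution $w\mapsto-w$. Let $\tau_{h}\in W(\Lambda)$ be the transformation
which changes the sign of $z_{h}$. Fix $x=(\zeta,z)\in X$. No coordinate
$z_{h}$ vanishes, since $\lambda(z_{h})$ is finite. Hence the points
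$\tau_{h}x$, $h\in\Lambda$, are distinct. They lie in one fibre of $\zeta$, and
so have no cluster point in $X$. But by (\ref{c})
$$
c_{X}(x,\tau_{h}x)=\rho(z_{h},-z_{h})\longrightarrow0\qquad(h\to\infty).
$$
Thus no ball of positive radius centred at $x$ is relatively compact.

With the enumeration of Section 2.3, put
$x_{n}:=\tau_{h_{1}}\cdots\tau_{h_{n}}x$. Then $c_{\B}(\Phi(x_{n}),-z)\to0$, so
$(x_{n})$ is a $c_{X}$-Cauchy sequence. Suppose it has a limit $x'$ for
$c_{X}$. Then $x'=(\zeta',-z)$ for some $\zeta'$. Since $\lambda$ is even, the
first line of (\ref{def}) gives $(\zeta'-h)^{2}=(\zeta-h)^{2}$ for all $h$,
that is, $\zeta'=\zeta$. The second line then gives $-z_{h}=z_{h}$ for almost
all $h$, a contradiction. So $(X_{2},c_{X_{2}})$ is not complete, and
Theorem \ref{main} is proved.\ \ \ \ \ $\Box$

\medskip
\noindent{\bf 3.4. Proof of Corollary \ref{cor2}.}
Fix $x=(\zeta,z)\in X_{m}$ and a nontrivial element $\gamma\in\ker\chi$. Let
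$x^{h}$ be obtained from $x$ by replacing $z_{h}$ with $\gamma(z_{h})$. As
$\gamma$ has no fixed point in $\Di$, the points $x^{h}$, $h\in\Lambda$, are
distinct points of one fibre of $\zeta$. So they have no cluster point. It
suffices to show that $f(x^{h})\to f(x)$ as $h\to\infty$ for every
$f\in H^{\infty}(X_{m})$.

Write $f=g\circ\Phi$ as in Theorem \ref{ext}, and put
$\tilde{g}:=g\circ T_{z}$ with $T_{z}$ from (\ref{mob}). Let $(e_{h})$ be the
standard basis of $c_{0}(\Lambda)$. Then $f(x)=\tilde{g}(0)$ and
$f(x^{h})=\tilde{g}(u_{h}e_{h})$, where
$|u_{h}|=\tanh\rho(z_{h},\gamma(z_{h}))\leq r$ for some $r<1$ independent of
$h$. Expand
$$
\tilde{g}(ue_{h})-\tilde{g}(0)=\sum_{j\geq1}a_{h,j}u^{j},\qquad u\in\Di .
$$
Parseval's identity on finite-dimensional tori gives
$\sum_{h,j}|a_{h,j}|^{2}\leq\|f\|^{2}$. By the Cauchy--Schwarz inequality,
$$
\sum_{h\in\Lambda}|f(x^{h})-f(x)|^{2}\leq\frac{r^{2}}{1-r^{2}}\,\|f\|^{2}<\infty .
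$$
The required convergence follows.\ \ \ \ \ $\Box$

\end{document}
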